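\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\as}{{\mathcal A}}
\newcommand{\rs}{{\mathcal R}}
\newcommand{\os}{{\mathcal O}}
\newcommand{\Es}{{\mathcal E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The spectral split and its sharp interface limit]
{The phase field model with spectral split:\\ sharp interface limit and irreversible growth of opening cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

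\begin{document}

\begin{abstract}
We determine the $\Gamma$-limit of the phase field model of fracture in which only the tensile part of the elastic energy, defined through the principal strains, is degraded. In every dimension, and with no uniform bound on the displacements, the limit is Griffith's energy restricted to displacements whose jump is a positive multiple of the normal to the crack. In the plane we also prove that the irreversible evolution under a finite sequence of loads converges to the corresponding growth of opening cracks.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}
\label{intr}

In 2010 Miehe, Welschinger and Hofacker \cite{MWH} introduced a phase field model of brittle fracture which distinguishes tension from compression by the sign of the principal strains. It has become one of the standard tools of computational fracture mechanics.

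The model descends from the variational theory of Francfort and Marigo \cite{FM} and from its numerical treatment \cite{BFM} through the Ambrosio-Tortorelli functional \cite{AT}. Let $\Om\subseteq\R^N$ be an elastic body, $u$ its displacement and $e(u)$ the symmetric gradient. The crack is represented by a function $v:\Om\to[0,1]$, and the energy is
\begin{equation}
\label{introF}
F_\eps(u,v)=\int_\Om\big[(\eta_\eps+v^2)W^+(e(u))+W^-(e(u))\big]\,dx+MM_\eps(v),
\end{equation}
where $0<\eta_\eps\ll\eps$ and
$$
MM_\eps(v)=\frac\eps2\int_\Om|\nabla v|^2\,dx+\frac1{2\eps}\int_\Om(1-v)^2\,dx .
$$
If $A=A^+-A^-$ is the decomposition of a symmetric matrix into its positive and negative parts, the {\it spectral split} of \cite{MWH} is
\begin{equation}
\label{miehe}
W^\pm(A)=\mu|A^\pm|^2+\frac\lambda2\big((\tr A)^\pm\big)^2,\qquad \mu>0,\ \lambda\ge0 .
\end{equation}
A closely related split was proposed for masonry-like materials by Freddi and Royer-Carfagni \cite{FRC}.

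Which model of sharp cracks does \eqref{introF} approximate? Since $W^-$ is never degraded, only positive semidefinite strains can concentrate. One therefore expects (see \cite{FRC}, \cite{CCF2}) the energy
\begin{equation}
\label{introG}
\int_\Om W(e(u))\,dx+\hs^{N-1}(J_u),\qquad W:=W^++W^-,
\end{equation}
under the constraint that the jump $[u]$ be a pure opening:
\begin{equation}
\label{opening}
[u]=|[u]|\,\nu_u\qquad\hs^{N-1}\text{-a.e. on the jump set }J_u .
\end{equation}
This is much more restrictive than non-interpenetration, since it forbids any sliding of the lips.

To our knowledge this convergence has not been proved in any dimension $N\ge2$. Without a split, the $\Gamma$-limit was found by Chambolle \cite{C}, Iurlano \cite{I}, and Chambolle and Crismale \cite{CC}. Their upper bounds rest on density theorems which create new cracks with arbitrary jumps, and so destroy \eqref{opening}. The closest result is that of Chambolle, Conti and Francfort \cite{CCF2}. They consider the volumetric-deviatoric split of \cite{AMM} and obtain the constraint $[u]\cdot\nu_u\ge0$, for $N=2$ and uniformly bounded displacements. That constraint is scalar, and can be restored by correcting a divergence. Condition \eqref{opening} is a matrix inequality, and leaves no room for such a correction.

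Our first result (Theorem \ref{static}) is that $F_\eps$ does $\Gamma$-converge to \eqref{introG}--\eqref{opening}, in every dimension, with no $L^\infty$ bound, and for every $\eta_\eps\ll\eps$. As in \cite{CCF2}, we mollify $u$ at a scale smaller than $\eps$ and distinguish cubes according to the amount of crack they contain. The new point is that small cracks need not be removed. Under \eqref{opening}, their total opening is controlled by the elastic energy (Lemma \ref{small}), so that the plain mollification is already a recovery sequence.

In applications the load is applied in steps, and at each step $v$ is required to lie below the phase field of the previous step. Our second result (Theorem \ref{mainthm}) is that, for $N=2$, this irreversible scheme converges to the incremental scheme of \cite{FM} for the energy \eqref{introG}--\eqref{opening}. This does not follow from $\Gamma$-convergence. Let $(u_n,v_n)$ be the state at the previous step and $\Gamma$ the limit crack. For each competitor $z$ we need a recovery sequence $(z_n,\hat v_n)$ with $\hat v_n\le v_n$ and
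\begin{equation}
\label{introT}
\limsup_n\big[MM_{\eps_n}(\hat v_n)-MM_{\eps_n}(v_n)\big]\le\hs^{1}(J_z\setminus\Gamma).
\end{equation}
For scalar displacements and no split this problem was solved by Giacomini \cite{G}, building on the jump transfer of Francfort and Larsen \cite{FL} (see \cite{FS} for sharp cracks in plane elasticity). His idea is that the part of $J_z$ lying in $\Gamma$ has to be regularized by means of the earlier displacement $u_n$ as well as of $v_n$: the jump of $z$ is moved onto suitable level sets of $u_n$.

We follow this idea, but here the jump cannot be moved unchanged, since it would no longer be normal to the crack. On the other hand, \eqref{opening} forces $[z]$ and $[u]$ to be positive multiples of each other on $J_z\cap J_u$, where $u$ is the limit of $u_n$. So we let $u_n$ itself carry the jump, and take
$$
z_n=\phi\,u_n+w_n ,
$$
where $\phi\ge0$ is a smooth scalar function and $w_n$ is a recovery sequence for a displacement which has almost no jump set on $\Gamma$. The constraint is preserved because it defines a convex cone. The construction requires convergence of the bulk energy of $u_n$, which we obtain step by step. A similar dependence of the transfer on energy convergence was found for cohesive cracks by Crismale and Friedrich \cite{CF}.

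The second result has a limited scope: it concerns global minimizers, the plane, and a fixed number of load steps. We do not prove convergence in continuous time, nor of the irreversible scheme for $N\ge3$.

Section \ref{notation} collects notation and known facts, and Section \ref{results} contains the statements. The $\Gamma$-limit is computed in Section \ref{gamma}. In Section \ref{growth} we deduce the convergence of the irreversible scheme from a transfer theorem, which is proved in Section \ref{sectransfer}. Section \ref{final} shows that no such theorem can be based on the phase fields alone.

\section{Notation and Preliminaries}
\label{notation}

{\it Basic notation.}
Throughout the paper $N\ge2$, and:
\begin{itemize}
\item[-] $B_r(x)$ is the open ball, and $Q_r(x):=x+(-r,r)^N$;
\item[-] $a\odot b$ is the symmetric tensor product;
\item[-] for a symmetric matrix, $A\ge0$ means positive semidefinite and $|A|$ is the Euclidean norm, so that $|A^-|$ is the distance of $A$ from the cone $\{B\ge0\}$;
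\item[-] a rigid motion is an affine map with skew-symmetric gradient;
\item[-] $C$ is a constant which may change from line to line.
\end{itemize}

\vskip10pt
{\it Functions of bounded deformation.}
We refer to \cite{T}, \cite{ACD} for the spaces $BD$ and $SBD$, and to \cite{DM} for $GSBD$. If $u\in SBD$, its distributional strain is
$$
Eu=e(u)\,dx+E^ju,\qquad E^ju=[u]\odot\nu_u\,\hs^{N-1}|_{J_u},\qquad [u]=u^+-u^- ,
$$
where $u^\pm$ are the one-sided Lebesgue limits in the directions $\pm\nu_u$. For every unit vector $\xi$ and a.e.\ $y\in\xi^\perp$, the slice $s\mapsto u(y+s\xi)\cdot\xi$ is an $SBV$ function. Its approximate derivative is $e(u)\xi\cdot\xi$, and it jumps by $[u]\cdot\xi\,{\rm sgn}(\nu_u\cdot\xi)$ where the line meets $J_u$. By slicing, $BD\cap GSBD=SBD$.

If $A\subseteq\R^2$ is a bounded connected Lipschitz open set and $u\in BD(A)$, there is a rigid motion $a$ with
\begin{equation}
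\label{sobolev}
\|u-a\|_{L^2(A)}\le C|Eu|(A),
\end{equation}
where $C$ is invariant under similarities of $A$. In particular, in the plane,
\begin{equation}
\label{sobolev2}
\|u\|_{L^2(B_\rho)}\le C\big(|Eu|(B_\rho)+\rho^{-1}\|u\|_{L^1(B_\rho)}\big).
\end{equation}
We will use the following inequality of Chambolle, Conti and Francfort \cite{CCF1}.

\begin{theorem}
\label{korn}
There is $C=C(N)$ such that for every $u\in SBD(Q_3(0))$ with $e(u)\in L^2$ there are a Borel set $\omega\subseteq Q_3(0)$ and a rigid motion $a$ with
$$
|\omega|\le C\hs^{N-1}(J_u),\qquad \|u-a\|_{L^2(Q_3(0)\setminus\omega)}\le C\|e(u)\|_{L^2(Q_3(0))}.
$$
\end{theorem}

\vskip10pt
{\it Opening displacements.}
For $A\subseteq\R^N$ open, let $\os(A)$ be the set of all $u\in L^2(A;\R^N)\cap SBD_{loc}(A)$ with $e(u)\in L^2$ and $\hs^{N-1}(J_u)<\infty$ which satisfy \eqref{opening}. If $|\nu|=1$, the least eigenvalue of $a\odot\nu$ is $\frac12(a\cdot\nu-|a|)$. Hence \eqref{opening} is equivalent to
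$$
E^ju\ge0 .
$$
Thus $\os(A)$ is a convex cone, stable under multiplication by nonnegative functions in $C_c^\infty$. For $u\in\os(A)$, the slices in the direction $\xi$ jump by $|[u]|\,|\nu_u\cdot\xi|\ge0$.

\vskip10pt
{\it The body and the boundary conditions.}
Let $\Om\subseteq\Om'$ be bounded Lipschitz open sets. The displacement is prescribed on $\Om_D:=\Om'\setminus\Om$, so that cracks along $\Om'\cap\partial\Om$ are part of the jump set. We assume that there is $X\in C_c^\infty(\R^N;\R^N)$ such that $\Phi_\tau:=id+\tau X$ satisfies
\begin{equation}
\label{geom}
\Phi_\tau(\overline{\Om'})\subseteq\Om',\qquad \Phi_\tau(\overline{\Om_D})\cap\overline\Om=\emptyset\qquad\text{for small }\tau>0 .
\end{equation}
We say that the body is {\it clamped} if $\overline\Om\subseteq\Om'$. In this case \eqref{geom} always holds: take $X$ transversal to both boundaries, pointing outward on $\partial\Om$ and inward on $\partial\Om'$. It also holds for a free body ($\Om'=\Om$), and for a cylinder held at its two bases.

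For $g\in H^1(\Om';\R^N)$ we set
\begin{align*}
\as(g)&:=\{u\in\os(\Om'):\ u=g\text{ a.e. in }\Om_D\},\\
\rs(g)&:=\{(u,v)\in H^1(\Om';\R^N)\times H^1(\Om'):\ 0\le v\le1;\ u=g,\ v=1\text{ a.e. in }\Om_D\}.
\end{align*}

\vskip10pt
{\it The functionals.}
We assume that $W^\pm$ are nonnegative, convex and positively $2$-homogeneous, that $W=W^++W^-$ is a positive definite quadratic form on symmetric matrices, and that
\begin{equation}
\label{Wminus}
C^{-1}|A^-|^2\le W^-(A)\le C|A^-|^2 .
\end{equation}
This covers \eqref{miehe}. It also covers the split of \cite{FRC}, where $W^-(A)=\min_{B\ge0}W(A-B)$ and $W^+$ is the squared $W$-distance from the polar cone. Let $0<\eta_\eps\le1$ with $\eta_\eps/\eps\to0$. From now on the energies are computed on $\Om'$:
$$
\Es_\eps(u,v):=\int_{\Om'}\big[(\eta_\eps+v^2)W^+(e(u))+W^-(e(u))\big]dx,\qquad
\Es(u):=\int_{\Om'}W(e(u))\,dx,
$$
$$
F_\eps(u,v):=\Es_\eps(u,v)+MM_\eps(v),\qquad F(u):=\Es(u)+\hs^{N-1}(J_u).
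$$
We write $MM_\eps(v;A)$ if the integrals are taken on $A$. Given $\eps_n\to0$, we abbreviate $\eta_{\eps_n}$, $\Es_{\eps_n}$, $MM_{\eps_n}$, $F_{\eps_n}$ to $\eta_n$, $\Es_n$, $MM_n$, $F_n$. Note that
\begin{equation}
\label{subadd}
MM_\eps(v\wedge v')\le MM_\eps(v)+MM_\eps(v').
\end{equation}

We need the lower bound for the functional without split (\cite{C}, \cite{I}, \cite{CC}) in the following form.

\begin{theorem}
\label{atlower}
Let $u_n,v_n\in H^1(\Om')$ with $0\le v_n\le1$ and $u_n\to u$ in $L^2(\Om';\R^N)$. Suppose that $\int_{\Om'}v_n^2|e(u_n)|^2dx+MM_n(v_n)\le C$. Then $u\in GSBD(\Om')$, $v_ne(u_n)\weak e(u)$ weakly in $L^2$, and
$$
\hs^{N-1}(J_u\cap A)\le\liminf_nMM_n(v_n;A)\qquad\text{for every open }A\subseteq\Om' .
$$
\end{theorem}

The first two assertions are the compactness theorem of \cite{DM} applied to $u_n1_{\{v_n>s_n\}}$, where $s_n\in(\frac14,\frac12)$ is chosen by the coarea formula so that the perimeters stay bounded. The last one is the $\Gamma$-liminf inequality for $tu_n$, in the limit $t\to0$.

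\section{The Main Results}
\label{results}

The static limit is described by the following theorem, valid in every dimension.

\begin{theorem}
\label{static}
Let $g\in H^1(\Om';\R^N)$ and $\eps_n\to0$.
\begin{itemize}
\item[(a)] If $(u_n,v_n)\in\rs(g)$, $F_n(u_n,v_n)\le C$ and $u_n\to u$ in $L^2$, then $v_n\to1$ in $L^2$, $u\in\as(g)$, and
$$
F(u)\le\liminf_nF_n(u_n,v_n).
$$
\item[(b)] For every $u\in\as(g)$ there are $(u_n,v_n)\in\rs(g)$ with $u_n\to u$ in $L^2$ and $F_n(u_n,v_n)\to F(u)$.
\item[(c)] If the body is clamped, every sequence in $\rs(g)$ with $F_n(u_n,v_n)\le C$ is precompact in $L^2\times L^2$.
\end{itemize}
In particular, for a clamped body $\min_{\rs(g)}F_n\to\min_{\as(g)}F$, and minimizers converge, up to a subsequence, to minimizers.
\end{theorem}

Let now the body be clamped, and let $g^1,\dots,g^m\in H^1(\Om';\R^N)$ be the successive boundary data. Set $v^0_\eps:=1$, and for $i=1,\dots,m$ let $(u^i_\eps,v^i_\eps)$ be any solution of
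\begin{equation}
\label{scheme}
\min\{F_\eps(u,v):\ (u,v)\in\rs(g^i),\ v\le v^{i-1}_\eps\}.
\end{equation}
Solutions exist by the direct method, in view of Korn's inequality and of the convexity of $W^\pm$.

\begin{theorem}
\label{mainthm}
Let $N=2$. Every sequence $\eps_n\to0$ has a subsequence along which $u^i_n:=u^i_{\eps_n}$ converges in $L^2$ to some $u^i\in\as(g^i)$, for $i=1,\dots,m$. Set $v^i_n:=v^i_{\eps_n}$, $\Gamma^0:=\emptyset$ and $\Gamma^i:=\Gamma^{i-1}\cup J_{u^i}$. Then for every $i$:
\begin{itemize}
\item[(a)] $u^i$ minimizes $\Es(z)+\hs^1(J_z\setminus\Gamma^{i-1})$ among all $z\in\as(g^i)$;
\item[(b)] $v^i_ne(u^i_n)\to e(u^i)$ strongly in $L^2$, and
$$
\Es_n(u^i_n,v^i_n)\to\Es(u^i),\qquad MM_n(v^i_n)\to\hs^1(\Gamma^i).
$$
\end{itemize}
\end{theorem}

\section{The $\Gamma$-limit of the split functional}
\label{gamma}

We fix $\eps_n\to0$. Recovery sequences will have to be added to each other, so we describe them by a property which is preserved by sums.

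\begin{definition}
\label{defreg}
Let $u\in\os(\Om')$. A sequence $(u_n,v_n)$ of $H^1$ pairs with $0\le v_n\le1$ is a {\it regularization} of $u$ if $u_n\to u$ and $v_n\to1$ in $L^2(\Om')$, and $e(u_n)=a_n+b_n$ with
$$
a_n\to e(u)\ \text{ in }L^2,\qquad b_n\ge0,\qquad\int_{\Om'}(\eta_n+v_n^2)|b_n|^2\,dx\to0 .
$$
\end{definition}

\begin{remark}
\label{algebra}
Let $(u_n,v_n)$ and $(u_n',v_n')$ regularize $u$ and $u'$. Then $(u_n+u_n',v_n\wedge v_n')$ regularizes $u+u'$. If $\phi\in C_c^\infty(\R^N)$, $\phi\ge0$ and $g\in H^1$, then $(\phi u_n+g,v_n)$ regularizes $\phi u+g$, because $e(\phi u_n)=\phi e(u_n)+u_n\odot\nabla\phi$. Finally, $v_n$ can be replaced by any smaller phase field which tends to $1$ in $L^2$.
\end{remark}

\begin{lemma}
\label{bulk}
Let $(u_n,v_n)\in\rs(g)$ with $u_n\to u$ in $L^2$ and $MM_n(v_n)\le C$.
\begin{itemize}
\item[(i)] If $\Es_n(u_n,v_n)\le C$, then $u\in\as(g)$ and $\Es(u)\le\liminf_n\Es_n(u_n,v_n)$.
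\item[(ii)] If $u\in\as(g)$, then $\Es_n(u_n,v_n)\to\Es(u)$ if and only if $(u_n,v_n)$ regularizes $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The integrand of $\Es_n$ is at least $v_n^2W(e(u_n))$, so Theorem \ref{atlower} applies. By \eqref{Wminus}, a subsequence of $e(u_n)^-$ converges weakly in $L^2$ to some $f$. The distribution $Eu+f$ is the limit of $e(u_n)^+$. It is thus positive semidefinite, and hence a Radon measure. So $u\in BD_{loc}\cap GSBD\subseteq SBD_{loc}$ and $E^ju\ge0$, that is, $u\in\as(g)$.

Choose $\kappa_n\to0$ such that $G_n:=\{v_n>1-\kappa_n\}$ satisfies $|\Om'\setminus G_n|\to0$. The functions $1_{G_n}/v_n$ are bounded and tend to $1$ in measure, so $1_{G_n}e(u_n)\weak e(u)$ in $L^2$. The conclusion follows from
\begin{equation}
\label{splitbulk}
\Es_n(u_n,v_n)\ge(1-\kappa_n)^2\int_{G_n}W(e(u_n))\,dx+\int_{\Om'\setminus G_n}\big[(\eta_n+v_n^2)W^+(e(u_n))+W^-(e(u_n))\big]dx .
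\end{equation}

(ii) Suppose that the energies converge. By \eqref{splitbulk}, $1_{G_n}e(u_n)\to e(u)$ strongly and the last integral tends to zero. Its integrand controls $|e(u_n)^-|^2+(\eta_n+v_n^2)|e(u_n)|^2$. We may therefore take $b_n:=1_{\Om'\setminus G_n}e(u_n)^+$ and $a_n:=e(u_n)-b_n$.

Conversely, for a regularization we have $(\eta_n+v_n^2)^{1/2}e(u_n)\to e(u)$ in $L^2$. By homogeneity the term containing $W^+$ converges. Moreover $e(u_n)\to e(u)$ in measure, and $W^-(a_n+b_n)\le C|a_n|^2$ because $b_n\ge0$. So the term containing $W^-$ converges by Vitali's theorem.
\end{proof}

The upper bound depends on the following estimate, which fails without the constraint \eqref{opening}.

\begin{lemma}
\label{small}
There are $\theta>0$ and $C$, depending only on $N$, such that if $u\in\os(Q_{3r}(x))\cap SBD(Q_{3r}(x))$ and $\hs^{N-1}(J_u\cap Q_{3r}(x))\le\theta r^{N-1}$, then
$$
|E^ju|(Q_r(x))\le Cr^{N/2}\|e(u)\|_{L^2(Q_{3r}(x))}.
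$$
\end{lemma}

\begin{proof}
By scaling let $x=0$ and $r=1$, and write $Q_1$, $Q_3$ for the cubes. Let $\omega$ and $a$ be given by Theorem \ref{korn}, and set $G:=Q_3\setminus\omega$. Subtracting $a$, we may suppose $\int_G|u|\,dx\le C\|e(u)\|_{L^2(Q_3)}$.

Fix a unit vector $\xi$. For a.e.\ $y\in\xi^\perp$ and a.e.\ $s<t$ with $y+s\xi,\,y+t\xi\in Q_3$, slicing gives
$$
\sum_{p\in J_u\cap[y+s\xi,\,y+t\xi]}|[u](p)|\,|\nu_u(p)\cdot\xi|
\le|u(y+s\xi)|+|u(y+t\xi)|+\int_{Q_3\cap(y+\R\xi)}|e(u)|\,d\hs^1 .
$$
We integrate over the pairs $s<t$ for which both endpoints lie in $G$, and then over $y$. Setting $l(p,\xi):=|\{t>0:p+t\xi\in G\}|$, we obtain by the area formula
\begin{equation}
\label{weighted}
\int_{J_u}|[u](p)|\,(\nu_u(p)\cdot\xi)^2\,l(p,\xi)\,l(p,-\xi)\,d\hs^{N-1}(p)\le C\|e(u)\|_{L^2(Q_3)}.
\end{equation}

Let $p\in Q_1$ and $k(p,\xi):=|\{t\in(1,2):p+t\xi\in\omega\}|$. Then $l(p,\xi)\ge1-k(p,\xi)\ge0$, so that
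$$
l(p,\xi)\,l(p,-\xi)\ge1-k(p,\xi)-k(p,-\xi).
$$
In polar coordinates, $\int_{S^{N-1}}k(p,\xi)\,d\xi\le|\omega|\le C\theta$. If $\theta$ is small, for every $p\in Q_1$ and every unit vector $\nu$ we get
$$
\int_{S^{N-1}}(\nu\cdot\xi)^2\,l(p,\xi)\,l(p,-\xi)\,d\xi\ge\frac{\hs^{N-1}(S^{N-1})}N-2|\omega|\ge\frac{\hs^{N-1}(S^{N-1})}{2N}.
$$
It remains to integrate \eqref{weighted} with respect to $\xi$.
\end{proof}

Let $\varrho_\delta$ be a standard nonnegative mollifier supported in $B_\delta(0)$. The next lemma takes the place of an $L^\infty$ bound.

\begin{lemma}
\label{residual}
If $u\in\os(\R^N)$ has compact support, then $\|E^ju*\varrho_\delta\|^2_{L^2}\le C/\delta$, with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
We have $|E^ju|=\sum_k\mu_k$, where $\mu_k:=(E^ju)_{kk}\ge0$. We estimate $\mu_N$, the other terms being similar. Write $x=(x',x_N)$, and let $j(x')$ be the sum of the jumps of $u_N(x',\cdot)$. These slices have compact support, so $j(x')=-\int_\R e(u)_{NN}(x',s)\,ds$. Hence $j\in L^2(\R^{N-1})$. Let $j_\delta(x')$ be the mean of $j$ on $x'+(-\delta,\delta)^{N-1}$. Since $\varrho_\delta\le C\delta^{-N}1_{Q_\delta(0)}$, we have
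$$
\sup_{x_N}\,(\mu_N*\varrho_\delta)(x',x_N)\le\frac C\delta\,j_\delta(x'),\qquad\int_\R(\mu_N*\varrho_\delta)(x',x_N)\,dx_N\le Cj_\delta(x').
$$
Multiplying these bounds and integrating in $x'$ gives $\|\mu_N*\varrho_\delta\|_{L^2}^2\le C\delta^{-1}\|j\|^2_{L^2}$.
\end{proof}

\begin{proposition}
\label{recovery}
Every $u\in\as(g)$ has a regularization $(u_n,v_n)\in\rs(g)$ with
$$
\limsup_nMM_n(v_n)\le\hs^{N-1}(J_u).
$$
\end{proposition}

\begin{proof}
By Remark \ref{algebra} we may take $g=0$.

\vskip4pt
{\it Step 1: reduction to the whole space.}
On the neighborhood $\Phi_\tau^{-1}(\Om')$ of $\overline{\Om'}$ consider the pull-back $u^\tau:=(\nabla\Phi_\tau)^T(u\circ\Phi_\tau)$. For smooth $u$,
$$
e(u^\tau)=(\nabla\Phi_\tau)^T\,(e(u)\circ\Phi_\tau)\,\nabla\Phi_\tau+\sum_k(u_k\circ\Phi_\tau)\nabla^2(\Phi_\tau)_k .
$$
By approximation, the corresponding identity between measures holds in $BD_{loc}$. Hence $u^\tau\in SBD_{loc}$, the formula holds a.e., $E^ju^\tau\ge0$, and $J_{u^\tau}=\Phi_\tau^{-1}(J_u)$. As $\tau\to0$ we have $u^\tau\to u$ and $e(u^\tau)\to e(u)$ in $L^2(\Om')$, and $\hs^{N-1}(J_{u^\tau})\to\hs^{N-1}(J_u)$. By \eqref{geom}, $u^\tau$ vanishes near $\overline{\Om_D}$.

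We multiply $u^\tau$ by a nonnegative function in $C_c^\infty(\Phi_\tau^{-1}(\Om'))$ equal to $1$ on $\Om'$. By a diagonal argument, it is then enough to treat a function $u\in\os(\R^N)$ whose support is compact and disjoint from $\overline{\Om_D}$, with $J_u$ denoting its whole jump set in $\R^N$.

\vskip4pt
{\it Step 2: the phase field.}
Fix $\sigma>0$ and $\psi\in C^1([0,\infty);[0,1])$ with $\psi(0)=0$, $\psi=1$ outside a bounded interval, and $\int_0^\infty(\psi'^2+(1-\psi)^2)\,dt\le1+\sigma$. Then fix $\ell\in(0,1)$, and set $\delta_n:=\ell\eps_n$ and $c:=6\sqrt N$. Choose a set $K\subseteq J_u$, a finite disjoint union of compact subsets of $C^1$ graphs, with $\hs^{N-1}(J_u\setminus K)\le\ell^N$. Let
$$
Z_n:=\{x:\ \hs^{N-1}((J_u\setminus K)\cap Q_{3\delta_n}(x))>\theta\delta_n^{N-1}\}.
$$
Let $P_n$ be a maximal set of points $p\in Z_n$ whose cubes $Q_{3\delta_n}(p)$ are disjoint. Every point of $Z_n$ is within distance $c\delta_n$ of $P_n$, and
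$$
\#P_n\le\frac{\ell^N}{\theta\delta_n^{N-1}}=\frac{\ell}{\theta\eps_n^{N-1}} .
$$
For a compact set $S$ put $v_n^S:=\psi\big((\dist(\cdot,S)-c\delta_n)^+/\eps_n\big)$, with $v_n^\emptyset:=1$, and define
$$
v_n:=\min\big\{v_n^K,\ v_n^{\{p\}}:\ p\in P_n\big\}.
$$
For large $n$ we have $v_n=1$ on $\Om_D$.

The Minkowski content of $K$ equals $\hs^{N-1}(K)$ (see \cite[Theorem 2.106]{AFP}). So the images of the measures $\eps_n^{-1}dx$ under $\dist(\cdot,K)/\eps_n$ converge locally weakly to $2\hs^{N-1}(K)\,dt$ on $[0,\infty)$. It follows that
$$
\limsup_nMM_n(v_n^K)\le(1+\sigma+c\ell)\,\hs^{N-1}(K).
$$
Moreover $MM_n(v_n^{\{p\}})\le C_\psi\eps_n^{N-1}$, where $C_\psi$ does not depend on $\ell$. By \eqref{subadd},
\begin{equation}
\label{mmbound}
\limsup_nMM_n(v_n)\le(1+\sigma+c\ell)\,\hs^{N-1}(J_u)+C_\psi\ell/\theta .
\end{equation}

\vskip4pt
{\it Step 3: the displacement.}
Set
$$
u_n:=u*\varrho_{\delta_n},\qquad a_n:=e(u)*\varrho_{\delta_n},\qquad b_n:=E^ju*\varrho_{\delta_n}\ge0 .
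$$
Then $u_n\to u$ and $a_n\to e(u)$ in $L^2$, and $u_n=0$ on $\Om_D$ for large $n$. Lemma \ref{residual} gives $\eta_n\|b_n\|_{L^2}^2\le C\eta_n/(\ell\eps_n)\to0$.

If $v_n(x)>0$, then $Q_{3\delta_n}(x)\cap K=\emptyset$ and $x\notin Z_n$, so Lemma \ref{small} applies. Thus for every $x$
$$
v_n^2(x)|b_n(x)|^2\le C\delta_n^{-N}\int_{Q_{3\delta_n}(x)}|e(u)|^2\,dy .
$$
The right-hand side converges in $L^1$. Since $E^ju$ is singular, $b_n\to0$ a.e. Hence $v_nb_n\to0$ in $L^2$, and $(u_n,v_n)$ regularizes $u$. We conclude by a diagonal argument, letting first $\ell\to0$ and then $\sigma\to0$ in \eqref{mmbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
Point (a) follows from Lemma \ref{bulk}(i) and Theorem \ref{atlower}. Point (b) follows from Proposition \ref{recovery}, Lemma \ref{bulk}(ii) and point (a).

For (c), extend $w_n:=u_n-g$ by zero to an element of $H^1(\R^N;\R^N)$. The functions $f_n:=|e(w_n)^-|$ vanish outside $\Om$, and are bounded in $L^2$ by \eqref{Wminus}. Since $\int{\rm div}\,w_n\,dx=0$, we have $\int\tr e(w_n)^+dx=\int\tr e(w_n)^-dx\le C$. Hence $(w_n)$ is bounded in $BD$ and precompact in $L^1$. For every unit vector $\xi$ and a.e.\ $x$,
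$$
w_n(x)\cdot\xi=-\int_0^\infty e(w_n)(x+s\xi)\xi\cdot\xi\,ds\le\int_0^\infty f_n(x+s\xi)\,ds .
$$
Integrating the positive part with respect to $\xi$, we get
$$
|w_n(x)|\le C\int_\Om f_n(y)|x-y|^{1-N}dy .
$$
By Young's inequality $(w_n)$ is bounded in $L^p(\Om)$ for some $p>2$, and so it is precompact in $L^2$. The last assertion of the theorem is the usual consequence of (a), (b) and (c).
\end{proof}

\section{Irreversible growth of opening cracks}
\label{growth}

From now on $N=2$. The next theorem provides the sequences required in \eqref{introT}.

\begin{theorem}
\label{transfer}
For $i=1,\dots,k$, let $(u^i_n,v_n)\in\rs(g^i)$ be a regularization of $u^i\in\as(g^i)$, with the same phase field $v_n$ for all $i$. Set $\Gamma:=J_{u^1}\cup\dots\cup J_{u^k}$. Then for every $g\in H^1(\Om';\R^2)$, every $z\in\as(g)$ has a regularization $(z_n,\hat v_n)\in\rs(g)$ with $\hat v_n\le v_n$ and
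$$
\limsup_n\big[MM_n(\hat v_n)-MM_n(v_n)\big]\le\hs^1(J_z\setminus\Gamma).
$$
\end{theorem}

We defer the proof to Section \ref{sectransfer}, and show first how it yields the convergence of the scheme.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Testing \eqref{scheme} with $(g^i,v_n^{i-1})$ shows inductively that $F_n(u^i_n,v^i_n)\le C$. By Theorem \ref{static}, along a subsequence $u^i_n\to u^i\in\as(g^i)$ in $L^2$ for every $i$.

If $j\le i$, then $v^i_n\le v^j_n$, so Theorem \ref{atlower} applies to $(u^j_n,v^i_n)$. Thus every weak$^*$ limit point of the measures $MM_n(v^i_n;\cdot)$ dominates $\hs^1|_{J_{u^j}}$ for all $j\le i$, and hence dominates $\hs^1|_{\Gamma^i}$. Together with Lemma \ref{bulk}(i), this gives
\begin{equation}
\label{twolower}
\liminf_n\Es_n(u^i_n,v^i_n)\ge\Es(u^i),\qquad\liminf_nMM_n(v^i_n)\ge\hs^1(\Gamma^i).
\end{equation}

We prove (a) and (b) by induction. Suppose that (b) holds for all $j<i$. By Lemma \ref{bulk}(ii) and Remark \ref{algebra}, $(u^j_n,v^{i-1}_n)$ regularizes $u^j$ for all $j<i$. Given $z\in\as(g^i)$, let $(z_n,\hat v_n)$ be provided by Theorem \ref{transfer}, or by Proposition \ref{recovery} if $i=1$. This pair is admissible in \eqref{scheme}. Since $MM_n(v^{i-1}_n)\to\hs^1(\Gamma^{i-1})$, Lemma \ref{bulk}(ii) yields
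\begin{equation}
\label{upper}
\limsup_nF_n(u^i_n,v^i_n)\le\Es(z)+\hs^1(J_z\setminus\Gamma^{i-1})+\hs^1(\Gamma^{i-1}).
\end{equation}
Comparing \eqref{upper} with \eqref{twolower} proves (a). Taking $z=u^i$, we see that both energies in \eqref{twolower} converge to their lower bounds. Then $(u^i_n,v^i_n)$ regularizes $u^i$, and in particular $v^i_ne(u^i_n)\to e(u^i)$ in $L^2$. This proves (b).
\end{proof}

\begin{remark}
The assumption that the body is clamped served only for the existence and the $L^2$-compactness of the solutions of \eqref{scheme}. Under \eqref{geom}, the conclusions hold for any sequence of solutions which converges in $L^2$.
\end{remark}

\section{Proof of Theorem \ref{transfer}}
\label{sectransfer}

We want to replace $z$, near most of $J_z\cap J_{u^i}$, by a positive multiple of $u^i$ plus a smooth function. The two displacements cannot be joined by a cut, which would violate \eqref{opening}. A smooth cut-off is also unsuitable: $J_z$ and $J_{u^i}$ need not share any arc, and between them the two displacements differ by a quantity of order one. We use instead a cut-off whose transition region shrinks to a point where it crosses the cracks. This requires a rate for the convergence to the traces.

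For $x\in J_u$ let
$$
C^\pm_r(x):=\big\{y\in B_r(x):\ \pm(y-x)\cdot\nu_u(x)>\tfrac15|y-x|\big\}.
$$
We will use the standard fact that $\int_{B_r(x)}|f|\,dy=o(r)$ for $\hs^1$-a.e.\ $x$ if $f\in L^1$.

\begin{lemma}
\label{traces}
Let $u\in\os(\Om')$. For $\hs^1$-a.e.\ $x\in J_u$,
\begin{equation}
\label{hardy}
\lim_{r\to0}\frac1r\int_{C^\pm_r(x)}\frac{|u(y)-u^\pm(x)|^2}{|y-x|^2}\,dy=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $x$ such that $J_u$ has approximate tangent line $x+\nu_u(x)^\perp$ and $\int_{B_r(x)}|e(u)|^2dy=o(r)$. We treat the sign $+$. The sector $A_r:=C_r^+(x)\setminus\overline{B_{r/4}(x)}$ lies at distance at least $r/20$ from the tangent line. Cover it with a fixed number of squares $Q_{r/200}(y)$, $y\in A_r$. The tripled squares lie in $B_{2r}(x)$, at distance at least $r/40$ from the line, so they meet $J_u$ in a set of length $o(r)$. For small $r$, Lemma \ref{small} gives
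$$
|Eu|(A_r)\le Cr\|e(u)\|_{L^2(B_{2r}(x))}=o(r^{3/2}).
$$
By \eqref{sobolev} there are rigid motions $a_r(y)=c_r+R_r(y-x)$ with $\|u-a_r\|_{L^2(A_r)}=o(r^{3/2})$. Comparing $a_r$ and $a_{r/2}$ on $A_r\cap A_{r/2}$, we find
$$
|c_r-c_{r/2}|=o(r^{1/2}),\qquad|R_r-R_{r/2}|=o(r^{-1/2}).
$$
Summing along the radii $r=2^{-k}$, we obtain a vector $c_0$ with $|c_r-c_0|=o(r^{1/2})$, and also $|R_r|=o(r^{-1/2})$. Therefore $\int_{A_r}|u-c_0|^2dy=o(r^3)$ for these radii, and necessarily $c_0=u^+(x)$. Dividing by $r^2$ and summing over the dyadic sectors gives \eqref{hardy}.
\end{proof}

\begin{lemma}
\label{decomp}
Let $z,u^1,\dots,u^k\in\as(0)$, $\Gamma:=\bigcup_iJ_{u^i}$ and $\sigma>0$. There are $w\in\as(0)$ and nonnegative $\phi^1,\dots,\phi^k\in C_c^\infty(\Om')$ such that $\tilde z:=w+\sum_i\phi^iu^i$ satisfies
\begin{align}
\label{dec1}
\|\tilde z-z\|_{L^2}^2+\|e(\tilde z)-e(z)\|_{L^2}^2&\le\sigma\hs^1(J_z),\\
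\label{dec2}
\hs^1(J_w)&\le\hs^1(J_z\setminus\Gamma)+\sigma(1+\hs^1(J_z)).
\end{align}
\end{lemma}

\begin{proof}
{\it Step 1: comparison of the traces.}
By the theorems of Lusin and Egorov, $J_z\cap\Gamma$ is, up to an $\hs^1$-null set, a countable union of compact sets $S$ with the following properties:
\begin{itemize}
\item[1.] $S\subseteq J_z\cap J_u$, where $u$ is one of the $u^i$, and the normals are oriented so that $\nu_z=\nu_u=:\nu$ on $S$;
\item[2.] either $S\subseteq\Om$, or $S\subseteq\partial\Om$ and $\nu$ is the inner normal to $\Om$, in which case $z^-=u^-=0$ on $S$;
\item[3.] $\nu$, $u^\pm$ and $z^\pm$ are continuous on $S$;
\item[4.] \eqref{hardy} holds for $u$ and for $z$, uniformly with respect to $x\in S$.
\end{itemize}
Fix such a set. If $x,x'\in S$ and $t:=|x-x'|$ is small, the disc $B_t(x\pm4t\nu(x))$ is contained in $C^\pm_{7t}(x)\cap C^\pm_{7t}(x')$. Property 4 then gives
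$$
|u^\pm(x)-u^\pm(x')|+|z^\pm(x)-z^\pm(x')|=o(t^{1/2}).
$$
Define on $S$ the functions $\alpha:=|[z]|/|[u]|>0$ and $\beta:=z^--\alpha u^-$. By \eqref{opening} we have $[z]=\alpha[u]$, so that
\begin{equation}
\label{match}
z^+=\alpha u^++\beta,\qquad z^-=\alpha u^-+\beta\qquad\text{on }S .
\end{equation}
Since $|[u]|$ has a positive minimum on $S$, the functions $\alpha$ and $\beta$ are bounded, and
\begin{equation}
\label{holder}
|\alpha(x)-\alpha(x')|+|\beta(x)-\beta(x')|=o(|x-x'|^{1/2})\qquad\text{uniformly on }S .
\end{equation}

\vskip4pt
{\it Step 2: the construction in a disc.}
For $\hs^1$-a.e.\ $x\in S$, both $S$ and $J_z\cup J_u$ have approximate tangent line $x+\nu(x)^\perp$, and as $\rho\to0$
\begin{equation}
\label{generic}
\int_{B_\rho(x)}\big(|e(u)|^2+|e(z)|^2\big)dy=o(\rho),\qquad\int_{B_\rho(x)}\big(|u|^2+|z|^2\big)dy=O(\rho^2).
\end{equation}
The second bound follows from \eqref{sobolev2}, because $|Eu|(B_\rho(x))+|Ez|(B_\rho(x))=O(\rho)$ for $\hs^1$-a.e.\ $x$. Fix such a point. Let $\rho$ be so small that $\overline{B_\rho(x)}\subseteq\Om'$, and $B_\rho(x)\subseteq\Om$ if $S\subseteq\Om$.

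Since $S$ has an approximate tangent at $x$, we can choose $p_1,p_2\in S\cap B_\rho(x)$ such that $(p_1-x)/\rho$ and $(p_2-x)/\rho$ tend to the two unit tangent vectors as $\rho\to0$. We use orthonormal coordinates $(y_1,y_2)$ in which $p_1=(-s,0)$, $p_2=(s,0)$, and the direction of the second axis tends to $\nu(x)$. Note that $s/\rho\to1$. Let $\bar\alpha$ and $\bar\beta$ be the affine functions of $y_1$ which agree with $\alpha$ and $\beta$ at $p_1$ and $p_2$. For $|y_1|\le s$ they are uniformly bounded and $\bar\alpha>0$. By \eqref{holder},
\begin{equation}
\label{slopes}
|\nabla\bar\alpha|^2+|\nabla\bar\beta|^2=o(1/\rho).
\end{equation}
Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,\frac14]$ and $\zeta=0$ on $[\frac12,\infty)$. Set
$$
\varphi(y):=\zeta\Big(\frac{|y_2|}{s-|y_1|}\Big)\ \text{ if }|y_1|<s,\qquad\varphi(y):=0\ \text{ otherwise},
$$
and
$$
h:=\bar\alpha u+\bar\beta-z,\qquad d:=\varphi h .
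$$
The function $\varphi$ is supported in the rhombus with vertices $p_1$, $p_2$, $(0,\pm s/2)$, which lies in $B_\rho(x)$. It is locally Lipschitz away from $p_1$ and $p_2$. We have $d=0$ a.e.\ in $\Om_D$, since $\bar\beta=0$ when $S\subseteq\partial\Om$.

Let $\nabla\varphi(y)\ne0$, and let $p_j$ be the closer of $p_1,p_2$ to $y$. Then
$$
|\nabla\varphi(y)|\le\frac C{|y-p_j|},\qquad|y_2|\ge\frac{|y-p_j|}{\sqrt{17}} .
$$
As $\nu(p_j)\to\nu(x)$, for small $\rho$ the point $y$ lies in one of the cones $C^\pm_{2\rho}(p_j)$. With the corresponding sign, \eqref{match} gives
$$
h=\bar\alpha\,(u-u^\pm(p_j))-(z-z^\pm(p_j))+(\bar\alpha-\alpha(p_j))\,u^\pm(p_j)+(\bar\beta-\beta(p_j)).
$$
From property 4 and \eqref{slopes} we deduce
\begin{equation}
\label{cutcost}
\int|\nabla\varphi|^2|h|^2\,dy=o(\rho).
\end{equation}

We claim that $d\in SBD(\Om')$, with
$$
e(d)=\varphi\big(\bar\alpha\,e(u)+u\odot\nabla\bar\alpha+e(\bar\beta)-e(z)\big)+h\odot\nabla\varphi,\qquad
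E^jd=\varphi\,(\bar\alpha E^ju-E^jz).
$$
Away from $p_1$ and $p_2$ this is the product rule. The two points are removable: cutting $d$ off in $B_t(p_j)$ produces an additional strain of $L^1$ norm at most $C\|d\|_{L^2(B_t(p_j))}$, which tends to zero with $t$. This proves the claim. By \eqref{generic}, \eqref{slopes} and \eqref{cutcost},
\begin{equation}
\label{loc1}
\|d\|_{L^2}^2+\|e(d)\|^2_{L^2}=o(\rho).
\end{equation}

We have $\varphi=1$ on the open rhombus $D:=\{4|y_2|<s-|y_1|\}$. Since $J_z\cup J_u$ has an approximate tangent at $x$, its portion in $B_\rho(x)\setminus D$ has length $o(\rho)$. So there is $\chi\in C_c^\infty(D)$, $0\le\chi\le1$, such that the portion of $J_z\cup J_u$ in $B_\rho(x)\setminus\{\chi=1\}$ also has length $o(\rho)$. Set $\phi:=\chi\bar\alpha\ge0$. As $\chi\le\varphi\le1$,
\begin{equation}
\label{sign}
E^j(z+d-\phi u)=(1-\varphi)E^jz+(\varphi-\chi)\,\bar\alpha\,E^ju\ge0 .
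\end{equation}
This measure vanishes on $\{\chi=1\}$. Therefore
\begin{equation}
\label{loc2}
\hs^1(J_{z+d-\phi u}\cap B_\rho(x))=o(\rho).
\end{equation}

\vskip4pt
{\it Step 3: covering.}
For $\hs^1$-a.e.\ $x\in J_z\cap\Gamma$ and all small $\rho$, the left-hand sides of \eqref{loc1} and \eqref{loc2} are at most $\sigma\rho$, and $\rho\le\hs^1(J_z\cap B_\rho(x))$. We discard the countably many radii with $\hs^1(J_z\cap\partial B_\rho(x))>0$. By the Vitali-Besicovitch theorem, finitely many of the remaining discs $B_{\rho_l}(x_l)$, with disjoint closures, cover $J_z\cap\Gamma$ up to a set of length $\sigma$. Note that $\sum_l\rho_l\le\hs^1(J_z)$.

Let $d_l$, $\phi_l$ and $u^{i(l)}$ be the functions associated with the $l$-th disc, and set
$$
w:=z+\sum_l\big(d_l-\phi_lu^{i(l)}\big),\qquad\phi^i:=\sum_{l:\,i(l)=i}\phi_l .
$$
By \eqref{sign} we have $E^jw\ge0$, so that $w\in\as(0)$. Since $\tilde z-z=\sum_ld_l$, inequality \eqref{dec1} follows from \eqref{loc1}. Since $w=z$ outside the discs, \eqref{dec2} follows from \eqref{loc2}.
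\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Subtracting the boundary data changes no jump set. By Remark \ref{algebra} we may thus suppose $g=g^1=\dots=g^k=0$. Given $\sigma>0$, let $w$, $\phi^i$ and $\tilde z$ be as in Lemma \ref{decomp}. Let $(w_n,\bar v_n)\in\rs(0)$ be the regularization of $w$ given by Proposition \ref{recovery}. Define
$$
z_n:=w_n+\sum_{i=1}^k\phi^iu^i_n,\qquad\hat v_n:=v_n\wedge\bar v_n .
$$
Then $(z_n,\hat v_n)\in\rs(0)$, and by Remark \ref{algebra} this sequence regularizes $\tilde z$. By \eqref{subadd} and \eqref{dec2},
$$
\limsup_n\big[MM_n(\hat v_n)-MM_n(v_n)\big]\le\hs^1(J_w)\le\hs^1(J_z\setminus\Gamma)+\sigma(1+\hs^1(J_z)).
$$
In view of \eqref{dec1}, a diagonal argument as $\sigma\to0$ completes the proof.
\end{proof}

\section{A final remark}
\label{final}

Theorem \ref{transfer} asks that the old crack has been opened by displacements whose bulk energy converges. One might hope that it is enough for $v_n$ to vanish on a curve which is close to $\Gamma$ in position, direction and length. This is false, because a slightly corrugated crack is locked by \eqref{opening}.

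\begin{proposition}
\label{locking}
Let $N=2$, let the body be clamped, let $g\in H^1(\Om';\R^2)$, and let $\Sigma\subseteq\Om$ be a closed segment. There are $\eps_n\to0$, graphs $\Sigma_n$ over $\Sigma$ of functions tending to zero in $W^{1,\infty}$, and phase fields $v_n$ with
$$
v_n=0\text{ on }\Sigma_n,\qquad v_n=1\text{ on }\Om_D,\qquad MM_n(v_n)\to\hs^1(\Sigma),
$$
such that the following holds. If $(u_n,v_n)\in\rs(g)$, $F_n(u_n,v_n)\le C$ and $u_n\to u$ in $L^2$, then $\hs^1(J_u)=0$.
\end{proposition}

\begin{proof}
Let $\Sigma_n$ be a zigzag over $\Sigma$ with slopes $\pm1/n$ and period $h_n$, to be chosen. A rigid motion whose tangential component vanishes on three consecutive edges is zero. Indeed, the two parallel edges exclude a rotation, and two adjacent edges then exclude a translation.

Let $w\in\as(g)$ with $J_w\subseteq\Sigma_n$ up to a null set. Consider a square $Q$ of side $\frac32h_n$, centered on $\Sigma$ and divided into two parts by three consecutive edges. By Korn's inequality and the trace theorem in the two parts, $[w]$ differs from a rigid motion by at most $C_nh_n\|e(w)\|_{L^2(Q)}$ in $L^1(\Sigma_n\cap Q)$. Here $C_n$ depends only on the slope. Since $[w]$ has no tangential component, the observation above shows that the rigid motion obeys a bound of the same form. Summing over $O(1/h_n)$ squares with bounded overlap, we get
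$$
|E^jw|(\Om')\le C_n\sqrt{h_n}\,\|e(w)\|_{L^2(\Om')}.
$$
We choose $h_n\to0$ with $C_n\sqrt{h_n}\le1/n$.

For fixed $n$, the construction of $v^K$ in Proposition \ref{recovery} gives phase fields $v_{n,\eps}$ vanishing on $\Sigma_n$, equal to $1$ outside neighborhoods which shrink to $\Sigma_n$, and with $MM_\eps(v_{n,\eps})\to\hs^1(\Sigma_n)$ as $\eps\to0$. By Theorems \ref{static} and \ref{atlower}, arguing by contradiction, the following is true for small $\eps$. If $(u,v_{n,\eps})\in\rs(g)$ and $F_\eps(u,v_{n,\eps})\le n$, there is $w$ as above with $\|u-w\|_{L^2}\le1/n$ and $\Es(w)\le F_\eps(u,v_{n,\eps})+1$. We fix such an $\eps_n\le1/n$, so small that $v_n:=v_{n,\eps_n}$ satisfies $|MM_n(v_n)-\hs^1(\Sigma_n)|\le1/n$.

Given $u_n$ as in the statement, we obtain $w_n\to u$ in $L^2$ with $e(w_n)$ bounded in $L^2$ and $|E^jw_n|(\Om')\to0$. Hence $Eu\in L^2$, and $u$ has no jump.
\end{proof}

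With finitely many load steps, minimality rules out such corrugations at the step in which the crack is created. In continuous time a crack may be created with a vanishing opening, and this argument is lost. Whether the continuous-time theorem of \cite{G} holds for the spectral split remains open.

\end{document}
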